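\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fW}{{\mathfrak W}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\ob}{\operatorname{Ob}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\emb}{\operatorname{Emb}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\tube}{\operatorname{tube}}
\newcommand{\red}{{\rm red}}
\newcommand{\van}{{\rm van}}
\newcommand{\inv}{{\rm inv}}
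\newcommand\cupn{\mathbin{\ooalign{$\cup$\cr\hfil\raise0.42ex\hbox{$\scriptscriptstyle\times$}\hfil\cr}}}

\begin{document}

\title[Obstructed combs and Galois descent]{Obstructed combs and \\ Galois descent for 1-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar and Tian proved that algebraic equivalence of 1-cycles can be tested over the algebraic closure, up to a $\z/2\z$, on varieties that are separably rationally connected in codimension 1. We extend this to codimension 2 in every characteristic, and so to all separably uniruled threefolds. It follows from a stronger form of their lifting theorem, where the deformation is defined over the ground field and has a smooth, geometrically irreducible base. In codimension 4 descent fails: for fourfolds, the kernel of $A_1(X_k)\to A_1(X_{\bar k})$ can have elements of any order.
\end{abstract}

\maketitle

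Let $X$ be a smooth, projective variety over a perfect field $k$ with algebraic closure $K$. Consider nodal $k$-curves $C_i\to X$ with the same Euler characteristic, whose images are algebraically equivalent over $K$. Koll\'ar and Tian \cite[Thms.~1--2]{KT} find a $k$-curve $R\to X$ such that suitable nodal unions $C_i\cupn R$ are fibers of one family of maps. The base of their family is usually reducible and exists only over $K$.

We study when both of these defects can be removed.

\begin{thm}\label{geom.thm}
Let $k$ be an infinite, perfect field and $X$ a smooth, projective $k$-variety that is src in codimension 2 (Definition~\ref{src.defn}). Let $\pi_i:C_i\to X$ be finitely many stable maps over $k$. Assume that $\chi(C_i,\o_{C_i})$ does not depend on $i$, and that the $(\pi_i)_*[C_i]$ are algebraically equivalent over $K$. Then there is a nodal curve $R\to X$ and a family of nodal curves
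$$
\begin{array}{ccccc}
C_i\cupn R & \subset & S & \longrightarrow & B\times X\\
\downarrow & & \downarrow & & \downarrow\\
b_i & \in & B & = & B
\end{array}
$$
with fiber $C_i\cupn R\to X$ over $b_i$, such that
\begin{enumerate}
\item $R$, the points $b_i$ and the whole diagram are defined over $k$, and
\item $B$ is a smooth, geometrically irreducible curve.
\end{enumerate}
\end{thm}

\begin{defn}\label{src.defn}
A smooth, projective variety $X$ is {\it separably rationally connected,} or {\it src, in codimension $c$} if there is a possibly constant $g:\p^1\to X_K$ such that $g^*T_X=\bigoplus\o(a_i)$, where every $a_i\geq 0$ and at most $c$ of them are 0. For $c=1$ this is \cite[Def.~4]{KT}.

In characteristic 0 it means that the base of the maximal rationally connected fibration has dimension $\leq c$. In any characteristic, $c=2$ covers all separably uniruled threefolds, and all fibrations over surfaces with smooth, src general fibers.
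\end{defn}

Write $A_1(X)$ for the group of 1-cycles modulo algebraic equivalence. The next two results are proved in \cite[Thms.~6--7]{KT} for $c=1$.

\begin{thm}\label{ker.thm}
Let $X$ be a smooth, projective variety over a perfect field $k$, src in codimension 2. Let $Z=\sum d_iC_i$ be a 1-cycle that is algebraically trivial over $K$. Then $Z$ is algebraically trivial over $k$ iff $\sum d_i\chi(C_i,\o_{C_i})$ is the degree of a 0-cycle on $X$.

Hence the kernel of $A_1(X_k)\to A_1(X_K)$ has order at most 2, and it vanishes if $X$ has a 0-cycle of odd degree.
\end{thm}

\begin{thm}\label{iso.thm}
Let $X$ be as in Theorem~\ref{ker.thm}. Assume that $k$ is finite or pseudo algebraically closed or, more generally, that all geometrically irreducible $k$-varieties have 0-cycles of degree 1. Then
$$A_1(X_k)\cong A_1(X_K)^{\gal(K/k)}.$$
\end{thm}

Rational curves play no role in the conclusions, so one may hope that these theorems hold for every $X$. They do not.

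\begin{thm}\label{exmp.thm}
For every $s\geq 2$ there is a smooth, projective fourfold $X$ over a finitely generated field $k$ of characteristic 0, and smooth curves $C^+,C^-\subset X$ of the same genus, such that
\begin{enumerate}
\item $C^+$ and $C^-$ are rationally equivalent over $K$, but
\item $C^+-C^-$ has order exactly $s$ in $A_1(X_L)$, for every regular extension $L/k$.
\end{enumerate}
\end{thm}

\begin{rem}
We may take $L$ pseudo algebraically closed, and we may multiply $X$ by a projective space. So Theorems~\ref{geom.thm}, \ref{ker.thm} and \ref{iso.thm} all fail for $c=4$, in every dimension $\geq4$.

This leaves one value, $c=3$, which we do not settle. Nor do we have a counterexample over a finite field. The specialization theorem \cite[Thm.~8]{KT} does not extend to $c=2$, since Picard numbers of surfaces can jump.
\end{rem}

\begin{say}[Related work]
The hypothesis $c=1$ also underlies the results of Tian \cite{Tian} and Tian--Xu \cite{TX} on coniveau and on the integral Tate conjecture. For torsion cycles of codimension 2 over finite fields, Scavia and Suzuki \cite{SS} prove that algebraic triviality descends, away from the characteristic, if coniveau and strong coniveau agree on $H^3$. They also raise the descent question for arbitrary cycles over finite fields.
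\end{say}

\begin{say}[Steps of the proof]
For $c\leq 1$ one attaches teeth to a curve until $H^1$ of the normal bundle vanishes \cite{KMM, GHS, Voisin, KT}. The moduli space is then smooth, so its connected components are irreducible. For $c=2$ this is impossible. A nonzero 2-form gives a nonzero class in the dual of $H^1$ for every sufficiently movable curve. In characteristic 0 one could turn to semiregularity \cite{Bloch}. However, on a surface with nonreduced Picard scheme, the moduli spaces of sufficiently ample curves are nowhere reduced.

We aim instead at smoothness of the {\it reduced} moduli space. Among curves with small $H^1$, we take a component whose dimension exceeds the expected one as little as possible, and then whose multiplicity is as small as possible. Section~\ref{teeth.sec} shows that attaching a member of this component, at enough points, leaves no room for singularities of the reduced space. Section~\ref{comb.sec} does this in families. Together with a form of the Koll\'ar--Tian theorem, recalled in Section~\ref{sum.sec}, this gives the positive results in Section~\ref{arith.sec}.

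The fourfold of Section~\ref{exmp.sec} is a generic hypersurface in a fivefold with $s$ nodes. We attach a residue at each node to every loop of 1-cycles. The residues exist by a version of Nori's connectivity theorem \cite{Nori}, and they are integers by a degeneration argument modeled on Bloch--Esnault \cite{BE}. An algebraic equivalence between $C^+$ and $C^-$ would produce the residue $\pm(s-1)/s$.
\end{say}

\section{Notation and definitions}

Varieties are geometrically integral, and $\dim X>0$. Nodal curves are projective and may be disconnected. As in \cite{KT}, $A\cupn A'$ is obtained from $A\amalg A'$ by gluing smooth points of $A$ to smooth points of $A'$. We write $\chi(C):=\chi(C,\o_C)$.

A cycle is {\it algebraically trivial} over $k$ if it equals $Z_{b_1}-Z_{b_2}$ for a family of cycles over a smooth, geometrically irreducible curve $B$, with $b_1,b_2\in B(k)$; see \cite{ACV} for equivalent definitions.

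\begin{say}[Embedding stable maps]\label{emb.say}
Let $H$ be very ample on $X$, and $\fW$ a locally closed substack of the stack of connected stable maps to $X$ of given genus and degree. Fix $\nu\gg0$. Let $\emb(\fW)$ parametrize members $C$ of $\fW$ together with an embedding $C\hookrightarrow\p^N$, given by a complete linear system that is numerically equivalent to $(\omega_C\otimes H^3)^\nu$.

This is a locally closed subscheme of the Hilbert scheme of $X\times\p^N$. The map $\emb(\fW)\to\fW$ is smooth, has geometrically connected fibers, and is surjective on $k$-points.
\end{say}

The following variant of \cite{Poonen} lets us attach all Galois conjugates of a curve at once.

\begin{lem}\label{points.lem}
Let $k$ be infinite and perfect, $V$ a quasi-projective $k$-scheme of pure dimension, and $D$ a curve. Let $p_1,\dots,p_m:V\to D$ be morphisms that are nonconstant on every component and take distinct values at every $K$-point. Then every dense, open subset of $V$ contains a nonempty, finite, reduced subscheme $V_0$ such that the $p_a$ together embed $m$ disjoint copies of $V_0$ into $D$.
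\end{lem}

Proof. Take a general linear section of codimension $\dim V$. The pairs $v\neq v'$ with $p_a(v)=p_b(v')$ for some $a,b$ form a set of dimension $<2\dim V$. Containing a given pair imposes $2\dim V$ conditions on the linear space. \qed

\section{Sums of maps}\label{sum.sec}

The results of this section are forms of \cite[Thms.~1--2]{KT}, and the complete intersection connectors are taken from there. We include a short proof since we need to control how the extra curve is attached.

\begin{say}[Connected sums]
We work over $K$. For maps from connected nodal curves to $X$, write $A\approx A'$ if they are in the same connected component of the stack of such maps. Inserting a contracted $\p^1$ at a node, or attaching one at a smooth point, preserves the class. Stabilization works in families, so equivalent nonconstant stable maps are connected through stable maps.

Fix a sufficiently ample linear system on $X\times\p^1$, defined over $k$. A {\it connector} is a smooth complete intersection curve of its members, mapped to $X$, with 2 marked points. When the points coincide, we put them on a contracted $\p^1$ attached there, and call the connector {\it degenerate.}

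The space $\mathcal L$ of connectors, given by their equations, is open and fiberwise dense in a vector bundle over the blow-up of the diagonal of $(X\times\p^1)^2$. This blow-up is proper over $X^2$ with connected fibers. So $W\times_{X^2}\mathcal L$ is connected for every connected $W\to X^2$. Also, marked points can travel freely on a connected nodal curve, if we insert a contracted $\p^1$ whenever they hit a node or each other.

Therefore, if we join 2 points of one curve, or of two curves, by a connector, the class of the result depends only on the classes of the curves. For two curves we denote it by $A\#A'$. This makes the set of classes a commutative semigroup.
\end{say}

\begin{prop}\label{sum.prop}
Let $A_i\to X$ be finitely many connected nodal curves over $K$, of the same genus and with algebraically equivalent images. Then there is a connected, nonconstant stable map $R$ such that the $A_i\#R$ are all equivalent.
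\end{prop}

Proof. It is enough to show that the classes $[A_i]$ agree in the group completion. Let $O$ and $E$ be constant maps of genus 0 and 1. Set
$$\{A\}:=[A]-[O]-g(A)\bigl([E]-[O]\bigr),$$
and extend this additively to disconnected curves. It is a deformation invariant.

Let $A'$ be the normalization of a connected $A$ at one node. Form $A\#O$ by attaching the connector at that node. After dropping $O$, this is $A'$ with the 2 preimages of the node joined by a degenerate connector. If $A'=A'_1\amalg A'_2$, we get $A\#O\approx A'_1\#A'_2$. If $A'$ is connected, we move the 2 points together, which creates a contracted cycle of 2 lines, and get $A\#O\approx (A'\cupn E)\#O\approx A'\#E$. In both cases $\{A\}=\{A'\}$. Constant maps deform to curves with rational components, so $\{A\}=0$ for them.

By stable reduction, for any 2 members of a family of effective cycles over a smooth, connected curve, there are deformation equivalent nodal maps with these image cycles. We use this twice.

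First let $A\to C\to X$ be maps, where $A\to C$ is a degree $d$ cover of smooth, connected curves. Map $A$ birationally onto a curve $\bar A\subset C\times\p^1$. Up to fibers $\{c\}\times\p^1$, which are contracted in $X$, $\bar A$ is linearly equivalent to a sum of $d$ distinct sections. Hence $\{A\}=d\{C\}$. Thus $\{A\}$ depends only on the image cycle of $A$, and is additive in it. By the second use, it depends only on the class of this cycle in $A_1(X_K)$. \qed

\begin{cor}\label{sum.cor}
Let $k$ and $C_i\to X$ be as in Theorem~\ref{geom.thm}. There is a nodal $k$-curve $R_0\to X$ and connected stable maps $C_i\cupn R_0$ over $k$ that are equivalent over $K$. All the $C_i$ are attached to the same component of $R_0$, at the same number of points.
\end{cor}

Proof. Embed the $C_i$ into some $X\times\p^N$ and choose transversal hypersurface sections $P_i\subset C_i$ of equal degrees. Let $D_0$ be a smooth complete intersection curve through all the $P_i$, and glue it to $C_i$ along $P_i$. The $C_i\cupn D_0$ are connected, of the same genus. Let $R$ be given by (\ref{sum.prop}).

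An irreducible family of nondegenerate connectors from a moving point of $D_0$ to $R$ is defined over a finite extension of $k$. View it as a $k$-scheme and apply (\ref{points.lem}). This attaches copies of $R$ and of its conjugates to $D_0$, at distinct points outside the $P_i$, and gives $R_0$. \qed

\section{Teeth of minimal excess}\label{teeth.sec}

In Sections~\ref{teeth.sec}--\ref{comb.sec} we work over $K$. Let $Y=X\times\p^N$, where $X$ is src in codimension 2 and $N\geq2$. Set $n:=\dim Y$ and fix a very ample $H$ on $Y$.

\begin{say}[Immersed curves]\label{imm.say}
An {\it immersed curve} is an unramified map $C\to Y$ from a connected nodal curve. These form an open, Deligne--Mumford substack $\fM$ of the stack of stable maps. The normal sheaf $N_C$ is locally free of rank $n-1$. Locally on $C$, deformations lift along small extensions, and the liftings form a torsor under $N_C$. So $\fM$ has tangent space $H^0(N_C)$ at $[C]$, and each of its components through $[C]$ has dimension $\geq\chi(N_C)$.

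For a divisor $\Delta$ supported at smooth points, set
$$\ob(C,\Delta):=H^0\bigl(C,N_C^*\otimes\omega_C(\Delta)\bigr)=H^1\bigl(C,N_C(-\Delta)\bigr)^*,$$
and $\ob(C):=\ob(C,0)$. For $\Delta\geq0$ we have $\ob(C,\Delta)=\ob(C)$ iff $H^0(N_C)\to N_C|_\Delta$ is onto.

Let $A\cupn T$ be immersed, glued along a set $P$. At $p\in P$ choose formal coordinates $x,y,z_j$ such that $A$ is the $x$-axis and $T$ is the $y$-axis. A local section of $N^*\otimes\omega$ is $\bigl(a\,d(xy)+\sum b_jdz_j\bigr)\otimes\frac{dx}{x}$. Its restrictions are
$$
\eta_A=a\,dy\otimes dx+\textstyle\sum b_jdz_j\otimes\frac{dx}{x},\qquad
\eta_T=-a\,dx\otimes dy-\sum b_jdz_j\otimes\frac{dy}{y}.
$$
Thus $\eta_A$ is regular iff $\eta_T$ is. A regular pair glues iff $\eta_A(\partial_y)(\partial_x)=-\eta_T(\partial_x)(\partial_y)$ at $p$. The two sides of these equations define maps $\ev_A:\ob(A)\to K^P$ and $\ev_T:\ob(T)\to K^P$. We get the following dual form of the computation in \cite[Sec.~2]{GHS}.

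\medskip
{\it Claim \ref{imm.say}.1.} Let $\Delta=\Delta_A+\Delta_T$ be disjoint from $P$. If $\ob(T,\Delta_T+P)=\ob(T,\Delta_T)$, then
$\ob(A\cupn T,\Delta)=\ob(A,\Delta_A)\times_{K^P}\ob(T,\Delta_T)$. \qed
\end{say}

\begin{defn}\label{good.defn}
An immersed curve $T$ is {\it $r$-good} if it has an irreducible component $T^0$ such that
\begin{enumerate}
\item no nonzero element of $\ob(T)$ vanishes on $T^0$, and
\item $\dim\ob(T,2P')\leq r$ for some set $P'\subset T^0$ of $2r+1$ smooth points of $T$.
\end{enumerate}
Note that (1) holds iff $\ob(T,-\Delta)=0$ for some set $\Delta\subset T^0$ of smooth points. In a family, $P'$ and $\Delta$ extend to nearby fibers and stay on one component. So being $r$-good is an open condition.
\end{defn}

The next lemma is the only place where rational curves are used.

\begin{lem}\label{good.lem}
There is an $r\geq0$ such that $Y$ has an $r$-good curve.
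\end{lem}

Proof. Pair the map $g$ of (\ref{src.defn}) with a line in $\p^N$. Near it, we get a smooth, affine variety $V$, open in $\operatorname{Hom}(\p^1,Y)$, of free immersions with at most 2 trivial summands. Evaluation at 0 is a smooth map $V\to Y$. For a nonempty fiber $V_y$, the derivative at 0 gives a map $v:V_y\to T_yY$ of rank $\geq n-2$.

Write $v=\sum h_ie_i$ with as few terms as possible, where the $e_i$ are rational vector fields on $Y$ and the $h_i$ are functions on the generic fiber of $V\to Y$. Both sets are linearly independent over $K(Y)$. For general $y$ the $h_i$ stay independent on the reduced scheme $V_y$, so $v(V_y)$ spans $\langle e_i(y)\rangle$. In particular there are at least $n-2$ terms. Let $\mathcal F\subset T_Y$ be the saturation of $\langle e_1,\dots,e_{n-2}\rangle$. Set
$$\mathcal K:=\det(T_Y/\mathcal F)^{-1}\quad\mbox{and}\quad r:=h^0(Y,\mathcal K).$$

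Let $D$ be a general complete intersection of $n-1$ members of $|aH|$, for $a\gg0$. It avoids the locus where $T_Y/\mathcal F$ is not locally free. It is nowhere tangent to $\mathcal F$, since the directions in $\mathcal F$ have codimension 2 in $\p(T_Y)$. So $N_D/\mathcal F$ is the line bundle $\mathcal K^{-1}\otimes\omega_D$. Take any $2r+1$ points $P'\subset D$. The elements of $\ob(D,2P')$ that kill $\mathcal F$ form the space
$$H^0\bigl(D,\mathcal K(2P')\bigr)=H^0(D,\mathcal K)=H^0(Y,\mathcal K).$$
The first equality holds since sections of $\mathcal K^{-1}\otimes\omega_Y((n-1)aH)$ surject onto $2P'$. The second follows from the Koszul complex and Serre vanishing.

If $\eta\in\ob(D,2P')$ does not kill $\mathcal F$, then through a general point of $D$ there is a curve $T_1$ from $V$ whose tangent vector is not killed by $\eta$. Since $T_1$ is free, $\ob(T_1,\mbox{point})=0$. By (\ref{imm.say}.1), $\ob(D\cupn T_1,2P')$ is a subspace of $\ob(D,2P')$ that does not contain $\eta$. After finitely many such steps we have an $r$-good curve with $T^0=D$. \qed

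\begin{say}[Minimal teeth]\label{teeth.say}
Fix such an $r$, and set $m:=r+1$. An irreducible component of the $r$-good locus of $\fM$ has an {\it excess,} its dimension minus $\chi(N)$. It also has a {\it multiplicity,} the length of its generic local ring. Let $(e,\mu)$ be the lexicographically smallest value of this pair.

Let $M$ be a small, irreducible \'etale chart at the generic point of a component with invariants $(e,\mu)$. We may assume that $M_\red$ is smooth, $\o_M$ has a filtration with $\mu$ quotients isomorphic to $\o_{M_\red}$, $\dim\ob(T)$ is constant, and the components $T^0$ form a family.

Consider the pairs $(T,P)$, where $[T]\in M_\red$ and $P\subset T^0$ is an ordered set of $m$ smooth points. They form a smooth, irreducible variety. We claim that, on a dense, open subset,
$$T_{[T]}M_\red\to N_T|_{2P}\quad\mbox{is onto.}\eqno{(\ref{teeth.say}.1)}$$
Indeed, take $P'$ as in (\ref{good.defn}.2). The cokernel of $H^0(N_T)\to N_T|_{2P'}$ has dimension $\leq r-h^1(N_T)$, and $T_{[T]}M_\red$ has codimension $\leq h^1(N_T)$ in $H^0(N_T)$. So the annihilator of $T_{[T]}M_\red$ in $\bigoplus_{p\in P'}(N_T|_{2p})^*$ has dimension $\leq r$. It therefore projects injectively to some $r$ of the summands, and the other $r+1$ points satisfy (\ref{teeth.say}.1).

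An affine, dense, open subset $\bT$ where (\ref{teeth.say}.1) holds is a {\it family of minimal teeth.} It has the following properties.
\begin{enumerate}\setcounter{enumi}{1}
\item The map $\bT\to\p(T_Y)^m$, given by the tangent lines at $P$, is smooth.
\item $\ob(T,P)=\ob(T)$, and this space has dimension $\leq r$.
\item The complete local ring $\o_{T,P}$ of deformations of $T$ that fix the images of the marked points has an ideal of colength $\leq\mu$, generated by $\chi(N_T(-P))+e$ elements.
\end{enumerate}
For (4), let $\tilde\bT$ be the scheme of such pairs over $M$ instead of $M_\red$. Then $\o_{T,P}$ is a complete local ring of a fiber of $\tilde\bT\to Y^m$. By (2), it is filtered by $\mu$ copies of a regular local ring of dimension $\dim M-m(n-1)=\chi(N_T(-P))+e$. Now lift a regular system of parameters.
\end{say}

The key point is the following.

\begin{prop}\label{key.prop}
Let $(T,P)$ be a minimal tooth and $C=A\cupn T$ an immersed curve, glued along $P$. Assume that $C$ is $r$-good and $\ev_A:\ob(A)\to K^P$ is injective. Then $\fM_\red$ is smooth at $[C]$.
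\end{prop}

Proof. Let $(\Lambda,\fm)$ be the complete local ring of $\fM$ at $[C]$. Call a deformation of $C$ {\it glued} if it is the union of the trivial deformation of $A$ and a deformation of $T$ that fixes $P$. Gluing gives a map $\Lambda\to\o_{T,P}$. On tangent spaces it is induced by the inclusion $N_T(-P)\subset N_C$, so it is surjective. Let $J$ be its kernel, and $\mathcal Q:=N_C/N_T(-P)$.

The dual of $H^1(\mathcal Q)$ consists of the elements of $\ob(C)$ that vanish on $T$. By (\ref{imm.say}.1) this is $\ker\ev_A=0$. Hence $h^0(\mathcal Q)=\chi(N_C)-\chi(N_T(-P))$.

We claim that $J':=J/\fm J$ has dimension $\leq h^0(\mathcal Q)$. For $a\gg0$, $J'$ is an ideal of $\Lambda':=\Lambda/(\fm J+\fm^a)$. Over $\Lambda'/J'$ the universal deformation is glued. Locally on $C$, its liftings to $\Lambda'$ form a torsor under $N_C\otimes J'$, and the glued ones form a torsor under $N_T(-P)\otimes J'$. So the universal deformation over $\Lambda'$ defines an element of $H^0(\mathcal Q)\otimes J'$. If a linear form $\lambda$ on $J'$ kills this element, then the deformation over $\Lambda'/\ker\lambda$ is glued. Then $\Lambda\to\Lambda'/\ker\lambda$ factors through $\Lambda/J$, so $\lambda=0$. This proves the claim.

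Together with (\ref{teeth.say}.4), this gives an ideal $(t_1,\dots,t_d)\subset\Lambda$ of colength $\leq\mu$, where $d=\chi(N_C)+e$. Thus $\Lambda$ is generated by $\mu$ elements as a module over $\Lambda_0:=K[[t_1,\dots,t_d]]$.

Completion preserves the dimensions and multiplicities of components. Since $C$ is $r$-good, the choice of $e$ shows that every component of $\operatorname{Spec}\Lambda$ has dimension $\geq d$, hence exactly $d$. By the choice of $\mu$, each of them then has multiplicity $\geq\mu$. But $\Lambda$ has rank $\leq\mu$ over $\Lambda_0$. So there is only one component, and $\Lambda_\red$ is finite and birational over $\Lambda_0$. Therefore $\Lambda_\red=\Lambda_0$. \qed

\section{Combs in families}\label{comb.sec}

Minimal teeth are known to pass only through general points. We reach an arbitrary curve by putting a complete intersection curve in between.

\begin{say}[Spines]\label{spine.say}
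Let $W$ be a connected, reduced scheme of finite type, parametrizing connected nodal curves $C_w\subset Y$. Fix $b>\max_w\dim\ob(C_w)$ and $c\geq b\deg C_w$. Choose $a$ such that $|aH|$ separates 1-jets at any $c+2m$ points. A {\it spine} is a smooth complete intersection $D$ of $n-1$ members of $|aH|$. Since $N_D=\o_D(aH)^{n-1}$,
$$\ob(D,P_0+2P')=\ob(D)\eqno{(\ref{spine.say}.1)}$$
for disjoint sets with $\#P_0\leq c$ and $\#P'=2r+1$. Fix $q_0>\max_D\dim\ob(D)$.

For a family $\bT$ of minimal teeth, set $\bT_D:=\bT\times_{Y^m}D^m$. It parametrizes the teeth whose marked points lie on $D$.
\end{say}

\begin{lem}\label{spine.lem}
Let $D$ be a general spine through a given set $\Phi$ of at most $c$ points.
\begin{enumerate}
\item $\bT_D$ is nonempty and irreducible.
\item For general $(T,P)\in\bT_D$, the map $\ev_T:\ob(T)\to K^P$ is injective.
\item Given $E\subset\ob(D)$, the map $\ev_D:E\to K^P$ has rank $\min\{m,\dim E\}$ for general $(T,P)\in\bT_D$.
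\end{enumerate}
\end{lem}

Proof. Consider triples consisting of 2 teeth, whose $2m$ marked points are distinct and outside $\Phi$, and of $n-1$ equations that vanish at these points and at $\Phi$. They form a vector bundle over an open subset of $\bT\times\bT$, whose general member defines a spine. By (\ref{teeth.say}.2), they are smooth over the space of spines through $\Phi$, and dense in each $\bT_D\times\bT_D$. So, for the generic $D$, the square of $\bT_D$ is irreducible. Thus $\bT_D$ is geometrically irreducible, proving (1).

By (\ref{good.defn}.1) and $\dim\ob(T)<m$, evaluation on general directions at $m$ general points of $T^0$ is injective on $\ob(T)$. There are spines through $\Phi$ with these tangent directions. Injectivity is an open condition, so (2) follows. Finally, $\bT_D$ dominates $\p(T_Y|_D)^m$ by (\ref{teeth.say}.2), which gives (3). \qed

\begin{defn}\label{comb.defn}
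Let $\bT_1,\dots,\bT_q$ be families of minimal teeth, with repetitions allowed. A {\it comb} of this type is an immersed curve
$$C_w\cupn D\cupn(T_1\amalg\dots\amalg T_q).$$
Here $D$ is a spine, glued to $C_w$ along a transversal section $P_0=C_w\cap H'$ with $H'\in|bH|$. Each $(T_j,P_j)\in(\bT_j)_D$ is glued to $D$ along $P_j$, and $P_0,\dots,P_q$ are disjoint. The comb is {\it tight} if
\begin{enumerate}
\item $\ob(C_w)\to K^{P_0}$ and all the $\ob(T_j)\to K^{P_j}$ are injective, and
\item the space $E$ of those $\eta\in\ob(D)$ whose image in $K^{P_j}$ comes from $\ob(T_j)$ for every $j<q$ has dimension $\leq r$, and injects into $K^{P_q}$.
\end{enumerate}
\end{defn}

\begin{thm}\label{comb.thm}
Assume that $q\geq q_0$. Then every $C_w$ is the handle of a tight comb of the given type. All tight combs of this type, for all $w\in W$, lie in one connected component of the smooth locus of $\fM_\red$.
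\end{thm}

Proof. {\it Existence.} A nonzero element of $\ob(C_w)$ is nonzero on a general direction at some point of a general hyperplane section. So, for a union $H'$ of $b$ general hyperplanes, evaluation on general directions along $C_w\cap H'$ is injective. The same then holds for a general $H'\in|bH|$. Let $D$ be a general spine through $P_0$.

Starting with $E=\ob(D)$, attach general teeth one at a time, and replace $E$ by the preimage of $\ob(T_j)\subset K^{P_j}$. As long as $\dim E>r$, the map $E\to K^{P_j}$ is onto by (\ref{spine.lem}.3), while $\dim\ob(T_j)<m$. So $\dim E$ drops. After $q_0-1$ steps $\dim E\leq r$, and further teeth can only shrink $E$. By (\ref{spine.lem}.2--3), a general last tooth makes the comb tight.

{\it Smoothness.} Let $C$ be a tight comb, and $A\subset C$ the comb without $T_q$. Choose $2r+1$ further points $P'\subset D$. Apply (\ref{imm.say}.1) first to $C_w\cupn D$, using (\ref{spine.say}.1), and then to each tooth, using (\ref{teeth.say}.3). By (\ref{comb.defn}.1), restriction gives injections
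$$\ob(C,2P')\hookrightarrow\ob(A,2P')\hookrightarrow E.$$
So $C$ is $r$-good, with distinguished component $D$, and $\ob(A)$ injects into $K^{P_q}$. Now use (\ref{key.prop}).

{\it Connectedness.} Let $V$ parametrize all combs of the given type, together with $H'$ and the equations of $D$. By (\ref{teeth.say}.2) and (\ref{spine.lem}.1), $V\to W$ is smooth with irreducible fibers. Let $V^*\subset V$ be the preimage of the smooth locus of $\fM_\red$. It is open, and we have seen that it meets every fiber. Hence it is connected. \qed

\section{Proof of Theorems~\ref{geom.thm}, \ref{ker.thm} and \ref{iso.thm}}\label{arith.sec}

Note that Galois conjugates of families of minimal teeth are again such families.

\begin{say}[Proof of Theorem~\ref{geom.thm}]
By (\ref{sum.cor}), the $C'_i:=C_i\cupn R_0$ lie in one connected component $\fW$ of the stack of stable maps over $K$. Set $W:=\emb(\fW)_\red$, as in (\ref{emb.say}).

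We can lift the $C'_i$ to $k$-points of $W$ such that the embeddings into $Y=X\times\p^N$ agree on $R_0$. Indeed, the required multidegree on $R_0$ is independent of $i$. Fix a line bundle on $R_0$ with this multidegree, and a basis of its sections. Extend the bundle to each $C'_i$, lift the basis, and complete it by sections that vanish on $R_0$.

In (\ref{spine.say}) take $c\geq b\sum\deg C'_i$. Since $k$ is infinite, we can choose a general $H'$ over $k$, and then a general spine $D$ over $k$ through all the $C'_i\cap H'$. Let $\bT$ be a family of minimal teeth. It is defined over a finite extension of $k$, and we view $\bT_D$ as a $k$-scheme. Apply (\ref{points.lem}) to it $q_0$ times. Each time, use the open set of teeth that avoid the earlier attaching points and are general as required in the proof of (\ref{comb.thm}). We obtain a $k$-curve $D\cupn(\amalg T_j)$ that forms a tight comb with every $C'_i$.

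These combs are of the form $C_i\cupn R$, where $R:=R_0\cupn D\cupn(\amalg T_j)$ is independent of $i$. By (\ref{comb.thm}) they lie in one connected component $\fM^\circ$ of the smooth locus of $\fM_\red$. It has $k$-points, so it is defined over $k$. Lift the combs to distinct $k$-points of the smooth, quasi-projective variety $\emb(\fM^\circ)$. By Bertini's theorem, these lie on a smooth, geometrically irreducible $k$-curve $B$. Finally project from $Y$ to $X$. \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{ker.thm}]
Let $I\subset\z$ be the group of degrees of 0-cycles on $X$. By \cite[Sec.~7]{KT}, for any proper $X$, the class of $\sum d_i\chi(C_i)$ in $\z/I$ is killed by 2, is unchanged by normalizing the $C_i$, and vanishes if $Z$ is algebraically trivial. It remains to prove the converse of the last assertion.

Write $Z$ as the difference of the images of smooth curves $A_1,A_2$, which are disjoint unions of normalizations of the $C_i$. By assumption $\chi(A_1)-\chi(A_2)\in I$. After adding constant maps of genus 2 over suitable closed points, $\chi(A_1)=\chi(A_2)$. If $k$ is infinite, Theorem~\ref{geom.thm} shows that $Z$ is algebraically trivial.

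If $k$ is finite, apply this over the $\z_2$-extension and over the $\z_3$-extension of $k$. Taking norms, $[Z]\in A_1(X_k)$ is killed by a power of 2 and by a power of 3. \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{iso.thm}]
The map is injective by Theorem~\ref{ker.thm}. Let $\alpha$ be an invariant class. We are free to add classes of $k$-cycles to it. Adding the Galois orbit of its negative part, and some connectors, we may represent $\alpha$ by a connected stable map $C$.

Apply (\ref{sum.prop}) to the conjugates of $C$, and let $R^*$ be the connected sum of the conjugates of the resulting $R$. Then
$$(C\#R^*)^\sigma\approx C^\sigma\#R^*\approx C\#R^*$$
for every $\sigma\in\gal(K/k)$. So the connected component $\fW$ of $C\#R^*$ is defined over $k$.

Let $\bT$ be a family of minimal teeth, defined over a finite extension $k'$ and having a $k'$-point. Apply (\ref{comb.thm}) to $W=\emb(\fW)_\red$, using each $\bT^\sigma$, for $\sigma:k'\hookrightarrow K$, exactly $q_0$ times. The resulting component $\fM^\circ$ is Galois invariant. Its members have class $\alpha+\beta$ on $X_K$, where $\beta$ is the class of a $k$-cycle. The $k$-variety $\emb(\fM^\circ)$ has a 0-cycle of degree 1, and the corresponding 1-cycle on $X_k$ has class $\alpha+\beta$. \qed
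\end{say}

\section{A fourfold where descent fails}\label{exmp.sec}

\begin{say}[The example]\label{exmp.say}
Set $k_0:=\q(i)$ and $p(u):=3-u^s$. This polynomial is irreducible over $k_0$; let $u_1,\dots,u_s$ be its roots. Consider the quadric bundle
$$Q:=\bigl(x_1^2+\dots+x_5^2=p(u)^2x_0^2\bigr)\subset\p_{\p^1}\bigl(\o^5\oplus\o(s)\bigr).$$
In the chart $x_0=1$ we put $w:=p(u)$. The singularities of $Q$ are $s$ nodes $y_j$, lying over the $u_j$, with local equation $\sum x_a^2=w^2$. There are 2 families of planes
$$\Pi^\pm:=\bigl(x_1=ix_2,\ x_3=ix_4,\ x_5=\pm p(u)x_0\bigr)\subset Q,$$
whose fibers $\Pi^\pm_u$ coincide when $p(u)=0$.

Embed $Q$ into a projective space by $x_a,ux_a$ for $1\leq a\leq5$, and $u^jx_0$ for $0\leq j\leq s+1$. Let $V$ be the space of forms of degree $d\gg0$, and $k:=k_0(V)$. Let $X\subset Q_k$ be the zero set of the generic form $F$. It is a smooth fourfold. Set $C^\pm:=X\cap\Pi^\pm_0$; these are smooth plane curves of degree $d$.

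Moving $u$ from 0 to $u_1$ proves (\ref{exmp.thm}.1). Since $s[0]\sim(p=0)$ on $\p^1_k$, the cycle $s(C^+-C^-)$ is rationally trivial over $k$. It remains to bound its order from below.
\end{say}

\begin{say}[Spreading out]
Let $L/k$ be a finitely generated, regular extension. Let $\Sigma\subset X_L$ be a closed subset of dimension 2 that contains both $X\cap\Pi^\pm$. Spread these out over a smooth $k_0$-variety $U$ with function field $L$. After shrinking, $U(\cc)$ is a fiber bundle with connected fibers over a Zariski open $V^\circ\subset V(\cc)$. So $\pi:=\pi_1(U(\cc))$ surjects onto $\pi_1(V^\circ)$.

From now on $X$ and $\Sigma$ also denote the complex fibers. We may assume that their homology groups, as well as
$$H_4(X,\Sigma)=H^4(X\setminus\Sigma)\quad\mbox{and}\quad H_5(Q\setminus X),$$
form local systems on $U(\cc)$, and variations of mixed Hodge structures. With $\q_\ell$-coefficients they are representations of $\gal(\bar L/L)$. There is an exact sequence
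$$H_6(Q)\to H_4(X)\xrightarrow{\tube}H_5(Q\setminus X)\to H_5(Q).$$
\end{say}

The next result is a substitute for \cite{Nori}, which needs a smooth ambient variety. It says that periods over chains with boundary on a surface solve the differential equations of the periods of $Q\setminus X$. For such systems see \cite{Schnell, HLYZ}.

Let $\tilde\Omega^\bullet$ be the complex of K\"ahler forms on $Q$ modulo torsion, and $M_j:=H^0(Q,\tilde\Omega^5(j))$.

\begin{prop}\label{psi.prop}
There is a unique map of local systems $\psi:H_4(X,\Sigma;\cc)\to H_5(Q\setminus X,\cc)$ such that
$$\int_{\psi(\Gamma)}\frac{\alpha}{F}=2\pi i\int_\Gamma\res\frac\alpha F\quad\mbox{for every }\alpha\in M_d.$$
It extends the tube map. For each flat local section $\Gamma$, this identity determines the flat section $\psi(\Gamma)$.
\end{prop}

Proof. At the nodes, contraction with the Euler vector field proves the Poincar\'e lemma for $\tilde\Omega^\bullet$. Since $X$ lies in the smooth locus and $Q\setminus X$ is affine, $H^5(Q\setminus X,\cc)$ is the quotient of $\bigcup_jM_{jd}/F^j$ by exact forms.

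Next we check that, for $d\gg0$, the map $\operatorname{Sym}^jV\otimes M_d\to M_{(j+1)d}$ is onto, and its kernel is generated by the kernel for $j=1$. By Castelnuovo--Mumford regularity, $M_{\geq d-1}$ is generated by $M_{d-1}$ with linear relations. Take monomials $G_a\in V$, a variable $x$, and $\alpha\in M_{d-1}$. The relations for $j=1$ let us exchange $x$ with any variable of any $G_a$ in $G_1\cdots G_j\otimes x\alpha$. So, modulo them, this element depends only on $\alpha$ and on the product $G_1\cdots G_jx$. Multiples of the linear relations already vanish in $\operatorname{Sym}^jV\otimes M_d$, and the assertion follows. We may also assume that $\operatorname{Sym}^jV\otimes H^0(\tilde\Omega^4(d))\to H^0(\tilde\Omega^4(jd+d))$ is onto for all $j$.

Since $\dim\Sigma=2$, the Hodge filtration on $H^*(\Sigma)$ has $\operatorname{Fil}^3=0$. Hence $\operatorname{Fil}^3H^4(X,\Sigma)\cong\operatorname{Fil}^3H^4(X)$. The residue of a 5-form $\theta$ with at most a double pole along $X$ lies in $\operatorname{Fil}^3H^4(X)$ \cite{Griffiths}. So it has a canonical lift $\widetilde{\res}\,\theta\in H^4(X,\Sigma)$.

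Fix a flat local section $\Gamma$ and set $I(\alpha):=\int_\Gamma\res(\alpha/F)$. Let $\xi$ be a tangent vector of $U$ with image $G\in V$. By Griffiths transversality, $\nabla_\xi\widetilde{\res}(\alpha/F)$ is in $\operatorname{Fil}^3$, so it is the canonical lift of its image. Thus
$$\xi\bigl(I(\alpha)\bigr)=-\bigl\langle\Gamma,\widetilde{\res}(G\alpha/F^2)\bigr\rangle.\eqno{(\ref{psi.prop}.1)}$$
In particular, $I(\alpha)$ is locally a function of $F$ alone, homogeneous of degree $-1$. Define
$$\lambda_F\Bigl(\frac{G_1\cdots G_j\alpha}{F^{j+1}}\Bigr):=\frac{(-1)^j}{j!}\,\partial_{G_1}\cdots\partial_{G_j}I(\alpha).$$
This respects the relations for $j=1$ by (\ref{psi.prop}.1), and hence all relations by differentiation. By homogeneity it is compatible with multiplying the numerator and denominator by $F$. So $\lambda_F$ is a linear form on $\bigcup M_{jd}/F^j$, and it commutes with differentiation in $F$.

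For $\alpha'\in H^0(\tilde\Omega^4(d))$, the exterior derivative of $\alpha'/F$ has a double pole and zero residue class. So $\lambda_F$ kills it by (\ref{psi.prop}.1). Differentiating in $F$, we see that $\lambda_F$ kills all exact forms. Thus $\psi(\Gamma):=2\pi i\lambda$ is a flat section of $H_5(Q\setminus X,\cc)$. It is unique, since the derivatives of the $\alpha/F$ span the cohomology. \qed

\begin{say}[The nodes]\label{nodes.say}
The link of $y_j$ is the unit tangent bundle of $S^5$. Its $H_4$ is $\z$, generated by the real sphere $\delta_j:=(x\in\rr^5,\ |x|=w=\epsilon)$. This sphere meets $\Pi^+$ transversally in one point, and we orient it so that $\delta_j\cdot\Pi^+=1$. We get maps
$$r_j:H_5(Q)\to H_5(Q,Q\setminus y_j)=\z.$$
Cutting out small balls around the nodes from a 5-cycle $\gamma$ shows that $\sum r_j(\gamma)\delta_j$ bounds in the smooth locus. Intersecting with $\Pi^+$ gives
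$$\textstyle\sum_jr_j=0.\eqno{(\ref{nodes.say}.1)}$$

Let $\Theta_j$ be the 5-chain swept out by $\Pi^+_u-\Pi^-_u$ as $u$ runs along the segment from 0 to $u_j$. It misses the other nodes. Near $y_j$ it is the cone $(x_1=ix_2,\ x_3=ix_4,\ x_5\in\rr,\ w=|x_5|)$. The link of this cone meets $(x_1=-ix_2,\ x_3=-ix_4,\ x_5=w)$ transversally in one point, so it is a generator. Hence
$$r_1(\Theta_1-\Theta_j)=\pm1\quad\mbox{for }j\neq1,\mbox{ with a sign independent of }j.\eqno{(\ref{nodes.say}.2)}$$

Let $\sigma_j\in\pi$ lift a meridian of the hyperplane $(F(y_j)=0)\subset V$. Near a general point of this hyperplane, the Morse lemma gives local coordinates on $Q$ in which $X=(w=\epsilon)$. So the vanishing sphere is $\delta_j\in H_4(X)$. The monodromy on $X$ is the square of a Picard--Lefschetz transformation in even dimension, so its variation is 0. We claim that
$$(\sigma_j-1)\gamma=\pm r_j(\gamma)\tube(\delta_j)\quad\mbox{for }\gamma\in H_5(Q\setminus X).\eqno{(\ref{nodes.say}.3)}$$
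The left side depends only on the part of $\gamma$ in a Milnor ball. There $\gamma$ is homologous to a tube, whose variation is 0, plus $\pm r_j(\gamma)$ times the cone swept out by the vanishing spheres over a ray in the $w$-plane. As $\epsilon$ circles 0, the ray picks up a loop around 0 and $\epsilon$. The part around 0 bounds in the cone, and the part around $\epsilon$ gives $\tube(\delta_j)$.
\end{say}

\begin{lem}\label{lef.lem}
\begin{enumerate}
\item $H_3(X,\z)=0$.
\item $H_4(X,\q)=H_\inv\oplus H_\van$, where $\pi$ acts trivially on $H_\inv$, and $H_\van$ is nontrivial and absolutely irreducible. The tube map is injective on $H_\van$.
\item $H_\van$ is not a constituent of the local system $H_3(\Sigma,\q)$.
\end{enumerate}
\end{lem}

Proof. The fibers of $Q\to\p^1$ have cell decompositions, and their $H^2$ is generated by the hyperplane class. By the Leray spectral sequence, $H^3(Q,\z)=0$ and $H^4(Q,\z)$ is torsion free. So $H_3(Q,\z)=0$. The Lefschetz theorem for local complete intersections \cite[II.1.2]{GM} gives (1).

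The group $\pi_1(V^\circ)$ is generated by meridians. Those of the dual variety act by reflections in conjugate vanishing cycles, and all others act trivially. The representation is semisimple \cite[4.2.6]{Del71}, so the usual Lefschetz argument gives the decomposition in (2). The kernel of the tube map is a quotient of $H_6(Q)$, so it lies in $H_\inv$.

The total space of the family of hypersurfaces is rational. By the theorem of the fixed part \cite[4.1.1]{Del71}, $H_\inv$ has no $(4,0)$-part. Thus $H_\van$ has Hodge level 4 for $d\gg0$. The weight graded pieces of $H_3(\Sigma)$ are polarizable, of level $\leq2$. An irreducible constituent of a polarizable variation is a complex subvariation, whose Hodge decomposition is unique up to a shift \cite[1.13]{Del87}. This proves (3). \qed

\medskip

Let $\mathcal N\subset H_4(X,\Sigma;\q)$ be the largest local subsystem that does not have $H_\van$ as a constituent. Its formation commutes with extension of coefficients, and $\mathcal N_{\q_\ell}$ is Galois stable. It contains the image of $H_\inv$. By (\ref{lef.lem}), $\ker\psi\subset\mathcal N_\cc$.

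The next lemma is our analog of the Bloch--Esnault argument \cite{BE}, with a normal crossing degeneration in place of ordinary reduction.

\begin{lem}\label{torus.lem}
For a suitable choice of $\sigma_j$ there is a homomorphism $\phi_j:H_4(X,\Sigma;\z)\to\z$ such that $\phi_j(\delta_j)=\pm1$ and $\phi_j(\mathcal N)=0$. In particular, $\delta_j\notin H_\inv$.
\end{lem}

Proof. We work over the sheet of $(|w|<3)$ that contains $u_j$. Set
$$g_a:=1-w-\tfrac12x_a\quad\mbox{and}\quad G:=g_1\cdots g_5.$$
On the real half cone $(x\in\rr^5,\ w=|x|)$, each $g_a$ decreases linearly along every ray and is $\leq0$ when $w=2$. So, for $0<t<1$, the subset $\delta(t):=(G=t,\mbox{ all }g_a>0)$ of the half cone is a sphere, along which $G$ is a submersion. The linear part of $G$ at $y_j$ is transversal to the quadric cone. Thus $\delta(t)$ is the vanishing sphere for $t\to1$.

Let $y$ be the point of the half cone where all $g_a=0$ and $x_a>0$. There $dg_a=-\frac12dx_a-\frac1{\sqrt5}\sum_b dx_b$, so the $g_a$ are local coordinates on $Q$. For small $t=\epsilon_1\cdots\epsilon_5$, the 4-torus
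$$\tau:=\bigl(G=t,\ |g_a|=\epsilon_a\bigr)$$
meets $\delta(t)$ transversally in the single point $g_a=\epsilon_a$.

View $G$ and the constant 1 as forms of degree $d$. Let $F_1\in V(\cc)$ be generic and close to 1, and consider the line $G-tF_1$. All but finitely many of its points are in $V^\circ$, and it meets $(F(y_j)=0)$ transversally at a general point. Replace $g_5$ by $g_5/F_1$. The spheres and the tori persist under this small perturbation. Define $\sigma_j$ using a path in this line that is close to the interval $(0,1)$. Then $\delta_j\cdot\tau=\pm1$.

Choose a curve in $U$ that dominates the line, and a branch of it over $t=0$. This gives a $\kappa((t^{1/\nu}))$-point of $U$, for some $\nu$ and some finitely generated field $\kappa\subset\cc$ over which $y$ and $F_1$ are defined. The surfaces $\Sigma$ over this curve sweep out a proper subvariety of $Q$. So $\tau$ is disjoint from $\Sigma$ if $\epsilon_5\ll\dots\ll\epsilon_1\ll1$. Let $\phi_j:H^4(X\setminus\Sigma,\z)\to\z$ be evaluation on $\tau$.

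With $\q_\ell$-coefficients, $\phi_j$ is the pull-back to the field
$$\kappa((g_1))\cdots((g_5))\otimes_{\kappa((t))}\overline{\kappa((t))},\quad\mbox{where }t=g_1\cdots g_5,$$
whose absolute Galois group is $\hat\z(1)^4$. Hence $\phi_j:H^4(X\setminus\Sigma,\q_\ell)\to\q_\ell(-4)$ is equivariant for the Galois group of $\kappa((t^{1/\nu}))$. Let $\gal(\bar\kappa/\kappa)$ act through a splitting. The target has weight 8.

On the other hand, $\mathcal N$ is an extension of a subspace of $H^3(\Sigma)^*(-4)$ by a quotient of $H_\inv$. The Galois action on $H_\inv\subset H^4(X)$ factors through $\gal(\bar k_0/k_0)$ and has weight 4. If $\tilde\Sigma$ is a resolution, then $H^3(\Sigma)$ is built from subquotients of $H^2$ of curves and of $H^1(\tilde\Sigma)(-1)$. By semistable reduction for abelian varieties, $H^1(\tilde\Sigma)$ has weights in $\{0,1,2\}$. So $\mathcal N$ has weights $\leq6$, and $\phi_j$ kills it. \qed

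\medskip

Tubes bound in $Q$, and $H_3(X)=0$. So the $r_j\circ\psi$ descend to a map
$$\rho=(\rho_1,\dots,\rho_s):H_3(\Sigma,\cc)\to\cc^s.$$

\begin{prop}\label{rho.prop}
The residues $\rho_j$ have the following properties.
\begin{enumerate}
\item $\sum\rho_j=0$.
\item They take integer values on $H_3(\Sigma,\z)$.
\item $\rho:H_3(\Sigma,\q_\ell)(-1)\to\q_\ell^s$ is $\gal(\bar L/L)$-equivariant, where the Galois group permutes the coordinates as it permutes the $u_j$.
\item Set $\beta_j:=\Theta_j\cap X$. Then $\rho_1(\beta_1-\beta_j)=\pm1$ for $j\neq1$, with a sign independent of $j$.
\end{enumerate}
\end{prop}

Proof. (1) is (\ref{nodes.say}.1). For (2), lift $\beta\in H_3(\Sigma,\z)$ to $\Gamma\in H_4(X,\Sigma;\z)$, using (\ref{lef.lem}.1). By (\ref{nodes.say}.3),
$$(\sigma_j-1)\Gamma\mp\rho_j(\beta)\delta_j\in\ker\psi\subset\mathcal N_\cc.$$
Applying $\phi_j$ gives $\rho_j(\beta)=\pm\phi_j\bigl((\sigma_j-1)\Gamma\bigr)\in\z$.

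For (3), note that every $\pi$-equivariant extension of the tube map gives the same $\rho$. Indeed, the difference of two extensions factors through $H_3(\Sigma)$, so $H_\van$ is not a constituent of its image. Since $\delta_j\notin H_\inv$, this image does not contain $\tube(\delta_j)$. So $r_j$ vanishes on it by (\ref{nodes.say}.3). By linear algebra an extension exists over $\q$, hence over $\q_\ell$, and its Galois conjugates are again extensions. Finally, the tube map has source $H_4(X)(1)$, and $\bigoplus H_5(Q,Q\setminus y_j)=\q_\ell(2)^s$ with the permutation action, since $\Pi^+$ is defined over $k_0$.

For (4), let $\Gamma$ be a 4-chain in $X$ that bounds $\beta_1-\beta_j$. Since $X$ is transversal to $\Pi^\pm$ and to their intersection, it has a tubular neighborhood compatible with them. Remove this neighborhood from $\Theta_1-\Theta_j$, and close up the rest with the tube over $\Gamma$. We get a cycle in $Q\setminus X$ that is homologous to $\Theta_1-\Theta_j$ in $Q$. Holomorphic 5-forms vanish on the threefolds $\Pi^\pm$. So, letting the radius of the tube go to 0, the periods of this cycle are $\pm2\pi i\int_\Gamma\res(\alpha/F)$. It therefore equals $\pm\psi(\Gamma)$, and (\ref{nodes.say}.2) applies. \qed

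\begin{say}[Proof of Theorem~\ref{exmp.thm}]
Suppose that $h(C^+-C^-)=Z_{b_1}-Z_{b_2}$ for an integer $h$, where $Z$ is a family of cycles over a smooth, projective, geometrically irreducible $L$-curve $B$, and $b_1,b_2\in B(L)$. We need to show that $s\mid h$. We may assume that $L$ is finitely generated. Choose $\Sigma$ to contain the image of the support of $Z$.

The map $Z_*:H_1(B,\q_\ell)\to H_3(\Sigma,\q_\ell)(-1)$ is Galois equivariant, and its source has weight $-1$. So $\rho\circ Z_*=0$ by (\ref{rho.prop}.3).

A path in $B$ between $b_1$ and $b_2$ sweeps out a 3-chain $\beta_B$ on $\Sigma$ that has the same boundary as every $h\beta_j$. Set
$$\gamma_j:=h\beta_j-\beta_B\in H_3(\Sigma,\z).$$
Modulo $Z_*H_1(B)$, the Galois group permutes the $\gamma_j\in H_3(\Sigma,\q_\ell)(-1)$ as it permutes the $u_j$. To see this, let $\Sigma_1\subset\Sigma$ be an $L$-curve that contains the fibers over $0$, the $u_j$, $b_1$ and $b_2$. Then $H_3(\Sigma)\subset H_3(\Sigma,\Sigma_1)$, and our families give equivariant maps
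$$H_1\bigl(\p^1,\{0,u_1,\dots,u_s\}\bigr)\to H_3(\Sigma,\Sigma_1)(-1)\leftarrow H_1\bigl(B,\{b_1,b_2\}\bigr).$$
On the left the segments from 0 to the $u_j$ are permuted. On the right the path is invariant modulo $H_1(B)$.

Hence $\rho(\sum\gamma_j)$ is Galois invariant. Since $L/k_0$ is regular, $p$ is irreducible over $L$, so the coordinates of this vector are all equal. By (\ref{rho.prop}.1) they are 0. Now (\ref{rho.prop}.4) gives
$$s\,\rho_1(\gamma_1)=\textstyle\sum_j\rho_1(\gamma_1-\gamma_j)=\pm h(s-1).$$
By (\ref{rho.prop}.2), $\rho_1(\gamma_1)$ is an integer. Therefore $s\mid h$. \qed
\end{say}

\end{document}
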